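# Diffusion on an imperfect surface: Less friction is slower

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an underdamped Langevin particle on a square-lattice surface with disordered barriers. On the perfect surface, long jumps make the diffusion coefficient $D$ grow as the inverse of the friction $\gamma$. We prove that at low temperature $T$ an arbitrarily small concentration $\rho$ of raised barriers reverses this law. The coefficient peaks at $\gamma\sim\rho T$ and then falls in proportion to $\gamma$ over an exponentially wide range. We obtain the whole crossover in closed form, with no adjustable parameters. The reversal persists for general defect shapes, continuous barrier distributions, and weakly nonseparable substrates.

PACS: 05.40.-a, 68.43.Jk, 68.35.Fx

An adsorbate that is weakly coupled to a crystal surface can cross many sites before it is trapped again. Because of such long jumps, lowering the friction is expected to speed up surface diffusion [1]. Real surfaces carry impurities and defects, and we ask how much of this expectation survives them.

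Sancho *et al.* [2] showed by simulation that Langevin dynamics on a square lattice has a ballistic regime that lengthens as $\gamma$ decreases, with $D\propto1/\gamma$. Their simulations in a random potential also became superdiffusive at low friction. The inverse law is established in one dimension [3–5], while simulations of nonseparable periodic potentials suggest $D\sim\gamma^{-a}$ with $0<a\le1$ [6].

There are also hints of the opposite behavior. Nonmonotonic friction dependence has been seen numerically in a particular periodic landscape [7]. Classical localization above the barrier has been proposed as a source of higher activation energies [8], and invariant tori are known to slow isomerization [9]. For disordered surfaces, homogenization theorems give normal diffusion at fixed friction [10], but not its low-friction form.

Here we determine that form for barrier disorder at low temperature. The mechanism is that a particle slightly above the barrier energy cannot turn a corner. It shuttles between two defects until the bath removes its energy, so friction becomes necessary for transport.

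In the scaled units of Ref. [2], the equations of motion are
$$\dot{\mathbf x}=\mathbf p,\qquad \dot{\mathbf p}=-\nabla V-\gamma\mathbf p+\boldsymbol\xi,\tag{1}$$
with white noise of intensity $2\gamma T$ and energy $H=p^2/2+V$. The periodic potential of Ref. [2] is in fact separable. After shifts of origin and energy it is the $V_0$ in
$$V=V_0+\sum_bW_b,\qquad V_0=U(x)+U(y),\qquad U(x)=\sin^2\pi x.\tag{2}$$
The wells sit at the integer points $(i,j)$, and neighbors are joined by *bridges* $b$ of height 1.

The $W_b\ge0$ are independent, identically distributed smooth bumps with uniformly bounded derivatives. On the bridge at $(\frac12,0)$ the bump is supported in the box $|x-\frac12|\le\frac16$, $|y|\le\frac12$, where $U(x)\ge\frac34$. The other boxes follow by translation and rotation. Brackets denote the Gibbs average over a cell and over the disorder, $\mathsf E$ denotes the disorder average, and $D=\lim_{t\to\infty}\langle\Delta x^2\rangle/2t$.

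We first consider dilute defects: $W_b=W$ with probability $\rho$, and $W_b=0$ otherwise. A defect *blocks* its bridge, meaning that $V\ge1+2\eta$ on the midline $x=\frac12$, for a fixed $0<\eta\le\frac18$. We call it *flat* if it is independent of $y$ for $|y|\le\frac14$. Define
$$k=\frac{4\gamma}{\pi T}e^{-1/T},\qquad \delta=\frac{2\sqrt2\,\gamma}{\pi T},\qquad \kappa=\frac\delta\rho.\tag{3}$$
Here $k$ is Kramers' energy-diffusion rate [11], and $\delta$ is the energy lost per cell in units of $T$.

Our main result is the following. *For flat defects, whenever $T$, $\rho$ and $\gamma/T$ tend to zero with $\gamma\ge\rho e^{-\eta/3T}$,*
$$D\simeq\frac{k}{\rho^2}F(\kappa),\qquad F(\kappa)=\int_0^\infty\frac{2\lambda^3}{\sinh\pi\lambda}\left[1-\frac1{\mathrm{Re}\sqrt{1+4\mathrm i/(\kappa\lambda)}}\right]d\lambda,\tag{4}$$
*where $\simeq$ means that the ratio tends to one.* Since $F(0)=\frac14$ and $\kappa^2F(\kappa)\to1$ as $\kappa\to\infty$,
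$$D\simeq\frac{\pi T}{2\gamma}e^{-1/T}\quad(\gamma\gg\rho T),\qquad\quad D\simeq\frac{\gamma}{\pi\rho^2T}e^{-1/T}\quad(\gamma\ll\rho T).\tag{5}$$
The first form is the law of the perfect lattice [3], which is twice the estimate of Ref. [2]. The second has the opposite friction dependence. *It holds for blocking defects of any shape if, in addition, $\rho^2/T\to0$.*

The proof uses a pair of variational bounds of a standard type [12]. Let
$$\mathcal A=\mathbf p\cdot\nabla-\nabla V\cdot\nabla_p,\qquad \nabla_p^*\mathbf J=-e^{H/T}\nabla_p\cdot(e^{-H/T}\mathbf J).$$
To a function $f$ and a current $\mathbf J$ satisfying $\mathcal Af=\nabla_p^*\mathbf J$ we assign the *cost*
$$\mathcal E(f)=\gamma T\langle|\nabla_pf|^2\rangle+\frac{\langle|\mathbf J|^2\rangle}{\gamma T}.\tag{6}$$
Let $u$ be even and $g$ odd in $\mathbf p$, with $u-x$ and $g$ stationary under lattice translations and square integrable. Then
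$$\frac{\langle p_xg\rangle^2}{\mathcal E(g)}\le D\le\mathcal E(u).\tag{7}$$

To see this, let $h$ solve $(s-\mathcal A+\gamma T\nabla_p^*\nabla_p)h=p_x$. The Green–Kubo integral $D_s=\langle p_xh\rangle$ tends to $D$ as $s\to0$ [10]. Put $(f,h)_s=s\langle fh\rangle+\gamma T\langle\nabla_pf\cdot\nabla_ph\rangle$, and let $h_\pm$ be the even and odd parts of $h$. Antisymmetry of $\mathcal A$ gives
$$D_s=(h_+,h_+)_s+(h_-,h_-)_s=(u-x,h_+)_s+\langle h_-\mathcal Au\rangle,$$
$$\langle p_xg\rangle=(g,h_-)_s+\langle h_+\mathcal Ag\rangle.$$
The Cauchy–Schwarz inequality now yields
$$D_s\le s\langle(u-x)^2\rangle+\mathcal E(u),\qquad \langle p_xg\rangle^2\le D_s\,[s\langle g^2\rangle+\mathcal E(g)],\tag{8}$$
and Eq. (7) follows.

Three facts will be used repeatedly. First, $\sqrt{\mathcal E}$ obeys the triangle inequality. Second, by the Gaussian Poincaré inequality, a remainder $r$ whose Maxwell average vanishes at every $\mathbf x$ equals $\nabla_p^*\mathbf J$ for a current of cost at most $\langle r^2\rangle/\gamma$. Third, for any vector field $\mathbf w(\mathbf x)$,
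$$\text{the Maxwell average of }\ \mathcal A(\mathbf p\cdot\mathbf w\,e^{V/T})\ \text{ is }\ Te^{V/T}\nabla\cdot\mathbf w.\tag{9}$$

We build test functions row by row. If $H\le\frac54$, a particle in the box of a horizontal bridge is within $\frac14$ of the row axis. For flat defects, $H=E_x+E_y$ therefore splits into two conserved parts at these energies. Put $\varepsilon=(E_x-1)/T$. For any $\Psi(x,\varepsilon)$, the pair
$$f=-e^\varepsilon\partial_\varepsilon\Psi,\qquad \mathbf J=(Te^\varepsilon\partial_x\Psi,\,0)\tag{10}$$
satisfies $\mathcal Af=\nabla_p^*\mathbf J$. Multiplying both by $\mathrm{sgn}\,p_x$ gives an odd solution away from $p_x=0$.

We prescribe $\Psi$ at the two sides of each well and interpolate by $\partial_x\Psi=c(x-i)\Delta\Psi$, where $\Delta$ denotes the difference across the well. Let $p_0=\sqrt2\cos\pi x$ be the momentum at the barrier energy, and $S=\int_{-1/2}^{1/2}p_0\,dx=2\sqrt2/\pi$. Given a tolerance $\sigma>0$, we choose a smooth $c\ge0$ of unit integral with $c\le(1+\sigma)p_0/S$. We take it supported where $U\le1-3\eta'$, for some small $\eta'>0$. In a well that borders a defect of its row we always take $\Delta\Psi=0$.

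The one-dimensional partition function is $Z_1\simeq\sqrt2\,T$, and $dp_x=T\,d\varepsilon/|p_x|$. The cost of a well is thus at most
$$\frac{2e^{-1/T}}{Z_1}\int dx\,d\varepsilon\left[\gamma|p_x|e^{-\varepsilon}(\partial_\varepsilon f)^2+\frac{T^2}{\gamma|p_x|}e^\varepsilon(\partial_x\Psi)^2\right],$$
up to a factor $1+o(1)$. As $T\to0$ we have $|p_x|\to p_0$. By dominated convergence the cost is then bounded, up to a factor $1+\sigma+o(1)$, by
$$k\int d\varepsilon\left[e^{-\varepsilon}(\partial_\varepsilon f)^2+\delta^{-2}e^\varepsilon(\Delta\Psi)^2\right],\tag{11}$$
with the first term averaged across the well with weight $p_0/S$.

It suffices to prove Eq. (4) along sequences on which $\kappa$ has a limit. We first take this limit finite and positive.

The defects cut each row into *segments*. All wells of a segment except the two end ones are called *active*. Let $m$ be the midpoint of the segment, $z$ be $\rho$ times the number of its active wells to the left of a given point, and $\ell$ be the total range of $z$. As $\rho\to0$, a typical well sees $\ell$ distributed with density $\ell e^{-\ell}$, and $z$ uniform on $[0,\ell]$. Expand
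$$z-\frac\ell2=\sum_{\nu\ \mathrm{odd}}z_\nu\sqrt2\cos q_\nu z,\qquad q_\nu=\frac{\pi\nu}\ell,\qquad z_\nu=-\frac{2\sqrt2\,\ell}{(\pi\nu)^2},$$
and set
$$\mu_\nu=\tfrac12\left(1-\sqrt{1+4\mathrm iq_\nu/\kappa}\right),\qquad R_\nu=1-2\,\mathrm{Re}\,\mu_\nu.$$
These are the decay rates of energy diffusion with a phase advance along the row, as in one-dimensional theory [3,4].

For $\varepsilon\ge0$ we use the profiles
$$f^{\rm even}=m+\frac1\rho\sum_\nu\frac{z_\nu}{R_\nu}\sqrt2\cos(q_\nu z)\,\mathrm{Re}\,e^{\mu_\nu\varepsilon},$$
$$f^{\rm odd}=\frac1\rho\sum_\nu\frac{z_\nu}{R_\nu}\sqrt2\sin(q_\nu z)\,\mathrm{Im}\,e^{\mu_\nu\varepsilon},\tag{12}$$
with $\Psi=\int_\varepsilon^\infty fe^{-\varepsilon'}d\varepsilon'$. We keep only $\nu\le N$, and drop the sums when $\ell<1/N$ or the segment is longer than $N/\rho$. The limits $N\to\infty$ and $\sigma\to0$ are taken last.

The modes are orthogonal, and satisfy $1/(1-\mu_\nu)=\mathrm i\kappa\mu_\nu/q_\nu$ and $|\mu_\nu|^2=R_\nu(R_\nu-1)/2$. The two terms of Eq. (11) combine into $|\mu_\nu|^2e^{-R_\nu\varepsilon}$ for each mode. The range $\varepsilon>0$ therefore costs, for either profile,
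$$\frac k{\rho^2}\,\mathsf E\sum_\nu z_\nu^2\,\frac{R_\nu-1}{2R_\nu^2}.\tag{13}$$
The substitution $\ell=\pi\nu\lambda$, followed by summation over odd $\nu$, shows that
$$\mathsf E\sum_\nu z_\nu^2\,\frac{R_\nu-1}{2R_\nu}=F(\kappa).\tag{14}$$
We write $F_N$ for the truncated sum.

We now prove the upper bound. Let $f_i$ be the value of $f^{\rm even}$ at $\varepsilon=0$ in the center of well $i$, and put $v=(i+f_i)/2$. Let $\Theta(\varepsilon)=\min(1,e^\varepsilon)$, cut off smoothly between the energies $1-\eta/2$ and $1-\eta$. Then $\int e^{-\varepsilon}\Theta'^2d\varepsilon\to1$. For $\varepsilon<0$ we continue the profile inside each well by
$$\Psi=\Psi_i(\varepsilon)+b(\varepsilon/\sqrt\delta)\,[\Psi^{\rm even}(x,\varepsilon)-\Psi^{\rm even}(i,\varepsilon)].\tag{15}$$
Here $\Psi_i$ generates $v+(f_i-v)\Theta$ through Eq. (10) and equals $\Psi^{\rm even}(i,0)$ at $\varepsilon=0$. The smooth function $b$ equals 1 near 0 and vanishes below $-1$.

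Both $f$ and $\mathbf J$ are continuous at $\varepsilon=0$. The bracket in Eq. (15) and its derivatives are $O(1)$. By Eq. (11), the second term therefore costs $O(k\delta^{-3/2})$, which is negligible compared with $k\delta^{-2}$.

With $\varepsilon_y=(E_y-1)/T$, define
$$u_0=f+(i-v)\Theta(\varepsilon_y),\qquad u=\zeta(H)u_0+[1-\zeta(H)]x,\tag{16}$$
where $\zeta$ falls smoothly from 1 to 0 between $1+\eta$ and $1+2\eta$.

Below $H=1+2\eta$, the energies $E_x$ and $E_y$ cannot both exceed $1-\eta$, and no defect can be crossed. A particle able to move along a column has $u_0=i$, and one able to move along a row has $u_0=f$. Hence $u_0$ is continuous and $\mathcal Au_0=\nabla_p^*\mathbf J$. It follows that
$$\mathcal Au=\nabla_p^*(\zeta\mathbf J)+p_x(1-\zeta+\zeta'J_x).$$
The last term is odd in $\mathbf p$, and $J_x$ is bounded. This term and the gradient of $\zeta$ together cost at most
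$$T^{-C}(\gamma^{-1}+\gamma\rho^{-2})\,e^{-(1+\eta)/T},\tag{17}$$
where $C$ denotes a constant. This is negligible for $\gamma\ge\rho e^{-\eta/3T}$.

The two $\Theta$ layers cost $k[(f_i-v)^2+(i-v)^2]=k(i-f_i)^2/2$. A retained mode contributes $z_\nu^2(R_\nu-1)^2/2R_\nu^2$ to this, in units of $k/\rho^2$. The omitted modes contribute an amount that vanishes as $N\to\infty$. Adding Eq. (13) produces the sum (14), so $D\le[1+o(1)]\,kF/\rho^2$.

For the lower bound we use $f^{\rm odd}\,\mathrm{sgn}\,p_x$, continued to $\varepsilon<0$ by $\Psi(x,\varepsilon)=\Psi(x,0)$. The number $C_x=\Psi(x,0)$ acts as a current along row $j$. It vanishes in the end wells, and equals $a_j/\rho$ with
$$a_j=\kappa\sum_\nu z_\nu\frac{1-R_\nu}{2q_\nu R_\nu}\sqrt2\sin q_\nu z.$$
The mean of $\sqrt2\sin q_\nu z$ is $-q_\nu z_\nu$, so the mean of $a_j$ tends to $\alpha=\kappa F_N>0$. We need column currents $C_y$ that avoid the defects and obey $\Delta C_x+\Delta C_y=0$ in every well. They exist after a small modification of $C_x$, which we now construct.

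Group the rows into bands of $M$. A column is *dirty* in a band if any of its $M+1$ bridges touching that band carries a defect, and *clean* otherwise. Declare the wells of dirty columns inactive. This affects a fraction $O(M\rho)$ of the wells.

Let $\bar a$ be the average of $a_j$ over a band. The $a_j$ are bounded and Lipschitz in $\rho x$, and become independent stationary processes as $\rho\to0$. If we let $\rho\to0$ and then $M\to\infty$, the law of large numbers gives $\bar a\to\alpha$ in probability, uniformly over lengths $1/\rho$. It also gives $\Delta\bar a/\rho\to0$ in mean square.

Cut the bands into blocks of length $\lfloor1/\rho\rfloor$, placing the grid at random to preserve stationarity. A block is *good* if $\bar a\ge\alpha/2$ throughout it and at least half its columns are clean in its own band and both adjacent bands. Otherwise it is *bad*. Bad blocks have vanishing probability and a range of dependence bounded in terms of $N$. By the Peierls argument, their clusters, connected through corners, have exponential tails.

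Define $\psi$ on the block corners to be the height measured in bands, except on each bad cluster, where it is set equal to the minimum height of that cluster. Interpolate $\psi$ along horizontal block edges in equal steps, taken only at columns clean in both adjacent bands. Let $\Lambda$ be the difference of $\psi$ between the upper and lower edges of a band. Then $\Lambda=0$ on bad blocks, while $\Lambda-1$ and $\Delta\Lambda/\rho$ tend to zero in every moment.

Multiply each row profile in the band, bridge by bridge, by $\alpha\Lambda/\bar a$, taken as zero where $\Lambda=0$. This changes the row cost by a relative amount $o(1)$. The total current along the band is now exactly $M\alpha\Lambda/\rho$.

Set $C_y=-(M\alpha/\rho)\Delta\psi$ on the lower edge of the band, and continue upward using $\Delta C_y=-\Delta C_x$. The result on the upper edge agrees with the same prescription there. In a dirty column neither $\psi$ nor any $C_x$ changes, so $C_y=0$, as required. Moreover $\mathsf EC_y^2=O(M^2)$.

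Give each column the odd profile $\Psi=C_y\vartheta(\varepsilon_y)$, where $\vartheta$ falls smoothly from 1 to 0 on $[0,\sigma]$. By Eq. (11) it costs at most
$$e^\sigma k\delta^{-2}\,\mathsf E(\Delta C_x)^2+O(kM^2),$$
and the last term is negligible. The range $\varepsilon<0$ of the rows likewise costs $k\delta^{-2}\,\mathsf E(\Delta C_x)^2$.

It remains to join the row and column currents inside the wells. Multiply the row pair $(f,\mathbf J)$ by a cutoff that falls from 1 to 0 as $E_y$ goes from $\eta'/4$ to $\eta'/2$. Switch the current off smoothly as $E_x$ decreases from $1-\eta'$ to $1-2\eta'$, which happens before $p_x$ can vanish on the support of $c$. Treat the columns in the same way. The resulting functions never meet a defect.

The first cutoff is conserved, and its gradient has exponentially small relative cost. The second leaves in each well a remainder $r$ with
$$re^{-H/T}=Te^{-1/T}\,\Delta C_x\,(s_x-s_y).$$
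Here $s_x$ is a smooth function supported in $H\le1-\eta'/2$ and bounded, with its derivatives, by powers of $1/T$. The function $s_y$ is its mirror image under $x\leftrightarrow y$.

The total integral of $re^{-H/T}$ is zero. Its momentum integral is therefore the divergence of a smooth field supported in $V\le1-\eta'/4$. By Eq. (9), adding a term $\mathbf p\cdot\mathbf w\,e^{V/T}$ cancels the Maxwell average of $r$. The total extra cost is at most
$$\gamma^{-1}T^{-C}e^{-(1+\eta'/4)/T}\,\mathsf E(\Delta C_x)^2,$$
which is negligible. The added term does not contribute to $\langle p_xg\rangle$, because $\mathsf E\Delta C_x=0$.

For the complete odd function $g$ we obtain
$$\langle p_xg\rangle\simeq\frac k\delta\,\mathsf EC_x\simeq\frac k{\rho^2}F_N,$$
$$\mathcal E(g)\le[1+O(\sigma)+o(1)]\,\frac k{\rho^2}\,\mathsf E\sum_\nu z_\nu^2\left[\frac{R_\nu-1}{2R_\nu^2}+2\,\frac{(R_\nu-1)^2}{4R_\nu^2}\right].\tag{18}$$
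The last average is again $F_N$. Equation (7) gives $D\ge[1-o(1)]\,kF/\rho^2$, which proves Eq. (4) for finite positive $\kappa$.

The two extreme limits follow quickly. A fixed test function satisfies $\mathcal E_\gamma\le\max(\gamma/\gamma',\gamma'/\gamma)\,\mathcal E_{\gamma'}$. Using the $g$ built for a fixed $\kappa'$ gives the asymptotic lower bounds
$$D\ge\frac{k}{\rho^2}F(\kappa')\quad(\kappa\to0),\qquad D\ge\frac{k}{\delta^2}\,\kappa'^2F(\kappa')\quad(\kappa\to\infty).$$
We then let $\kappa'$ tend to the same extreme.

For the upper bound as $\kappa\to0$, take $f^{\rm even}=m$. The second term of Eq. (15) is absent, and the cost is $k\,\mathsf E(i-m)^2/2\simeq k/4\rho^2$. As $\kappa\to\infty$, take $f^{\rm even}$ equal to the coordinate of each open bridge. Then $u-x$ is bounded, the term $\gamma\rho^{-2}$ in Eq. (17) is replaced by $\gamma$, and the cost is $k\delta^{-2}[1+o(1)]$. This completes the proof of Eq. (4).

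The defects also end the ballistic regime. Itô's formula writes $\Delta x$ as $h(0)-h(t)+s\int_0^th$ plus a martingale, so that $\langle\Delta x^2\rangle\le11\,tD_{1/t}$. Apply Eq. (8) to the function (16) with $f^{\rm even}=m$ and $v=i$. The Gibbs weight of $\Theta^2$ is $O(e^{-1/T}\ln(1/T))$. For $\rho e^{-\eta/3T}\le\gamma\le\rho T$ and all $t$ we find
$$\langle\Delta x^2(t)\rangle\le C\left[T+\rho^{-2}e^{-1/T}\ln(1/T)+Dt\right].\tag{19}$$
The anomalous part of the displacement is thus bounded independently of the friction.

We now turn to general barrier disorder, with bumps of arbitrary shape and distribution. We also allow a nonseparable substrate: any smooth periodic $V_0$ with square symmetry and $\min V_0=0$ that is sufficiently close to $U(x)+U(y)$ in $C^r$, for a fixed large $r$.

Let $B$ be the height of the lowest pass across a bridge. Assume that $B$ has a unique median $E_c$, and that $E_+=\min(\frac54,\operatorname{ess\,sup}B)$ exceeds $E_c$. Blocking defects of any concentration $0<\rho<\frac12$ are one example. *Then*
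$$\lim_{T\to0}T\ln D\,\big|_{\gamma=e^{-\theta/T}}=-E_c-\theta\qquad\text{for }\ 0\le\theta\le\tfrac12(E_+-E_c).\tag{20}$$
The activation energy is that of the critical percolation path [13], but the friction exponent is $+1$.

The key is a Lipschitz first integral $\Phi$, defined for $\frac34\le H\le\frac54$, that distinguishes horizontal from vertical motion. We need $\Phi$ to vanish for $U(y)\ge\frac34$ and to equal 1 for $U(x)\ge\frac34$.

Let $E_x^0=p_x^2/2+U(x)$, and similarly $E_y^0$. For the separable substrate, take a function of $E_x^0-E_y^0$ that rises from 0 to 1 on $[-\frac18,\frac18]$. Where it varies, both energies are below $\frac{11}{16}$, so the particle meets no bump. Hence $\Phi$ is conserved.

For a nonseparable substrate we use Pöschel's theorem [14]. It states that a $C^r$-small perturbation of an analytic integrable system with nondegenerate frequency map admits a diffeomorphism, $C^1$-close to the identity, carrying the tori that obey a fixed Diophantine condition to invariant tori. The pendulum frequency has a strictly negative energy derivative. The theorem therefore applies near $E_x^0=E_y^0$, and the ratio $\omega=\omega_y/\omega_x$ is monotone on each energy surface there.

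Choose a compact set $K$ of uniformly Diophantine ratios near 1 with positive measure. Transport the function $|K\cap(-\infty,\omega]|/|K|$ by the diffeomorphism, and extend it by 0 and 1. Each ratio in $K$ labels an invariant hypersurface that trajectories cannot cross, and the function is constant between these hypersurfaces. It is the required $\Phi$. We make it even by averaging over $\pm\mathbf p$.

Fix energies $\frac34<E_1<E_c<E_2<E_+$. Let $v$ be the mean of $x$ over the component of $\{V<E_1\}$ containing the particle. Let $m$ be its mean over the component of $\{V<E_2,\ U(y)<\frac34\}$. The former components are subcritical bond-percolation clusters, whose sizes have exponential tails [15]. The latter are row segments of geometrically distributed length. Thus $v-x$ and $m-x$ are square integrable.

Let $\zeta_1(H)$ and $\zeta_2(H)$ fall from 1 to 0 just below $E_1$ and $E_2$, and let $i$ be the integer nearest to $x$. Put
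$$u=\zeta_1v+(\zeta_2-\zeta_1)\,[\Phi m+(1-\Phi)i]+(1-\zeta_2)x.\tag{21}$$
The first two terms are conserved, so $\mathcal Au=(1-\zeta_2)p_x$. The gradient $\nabla_pu$ vanishes below the first cutoff. Letting $E_1\uparrow E_c$ and $E_2\uparrow E_+$ in Eq. (7) gives
$$D\le e^{o(1/T)}\left(\gamma e^{-E_c/T}+\gamma^{-1}e^{-E_+/T}\right).\tag{22}$$
In particular, any term proportional to $1/\gamma$ has activation energy at least $E_+$.

For the converse, fix $E_c<E_3<E_+$. Bridges with passes slightly below $E_3$ are supercritical. The components of a sufficiently thin neighborhood of $\{V\ge E_3\}$ therefore have diameters with exponential tails [15]. Let $\psi$ equal the mean of $y$ on each such component and $y$ elsewhere, and smooth it over a distance smaller than the thickness of the neighborhood.

The field $\mathbf w=(\partial_y\psi,-\partial_x\psi)$ is stationary and divergence free, has mean $(1,0)$, and vanishes where $V\ge E_3$. It is square integrable together with its derivatives. Take $g=\mathbf p\cdot\mathbf w\,e^{V/T}$ and $Z=\mathsf E\int_{\rm cell}e^{-V/T}d\mathbf x\le1$. Then $\langle p_xg\rangle=T/Z$, and Eq. (9) gives $\mathcal E(g)\le Ce^{E_3/T}/(\gamma Z)$ for $\gamma,T\le1$. Hence
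$$D\ge C^{-1}T^2\gamma\,e^{-E_3/T}.$$
Letting $E_3\downarrow E_c$ and comparing with Eq. (22) proves Eq. (20).

The same $\Phi$ proves the shape independence claimed after Eq. (5). The lower bound never met a defect, so only the upper bound for $\kappa\to0$ needs changing, and only in wells that border a defect. There we use the clean energies $E_x^0$ and $E_y^0$ to define $\varepsilon$ and $\varepsilon_y$, and set
$$u_0=\begin{cases}m+(i-m)\,\Theta(\varepsilon_y)&\text{next to horizontal defects only},\\ i+(m-i)\,\Theta(\varepsilon)&\text{next to vertical defects only},\\ i+(m-i)\,\Phi\,\Theta\big((H-1)/T\big)&\text{next to both.}\end{cases}$$
Each expression is conserved. Each equals $m$ on open horizontal bridges and $i$ on open vertical ones. The first two kinds of well have frequency $O(\rho)$ and cost $O(k/\rho^2)$. The third has frequency $O(\rho^2)$ and cost $O(k/\rho^2T)$. All are negligible when $\rho^2/T\to0$.

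In summary, the growth of $D$ at low friction found in Ref. [2] is not stable against barrier disorder at low temperature. Dilute defects produce a maximum at $\gamma\sim\rho T$, described exactly by Eq. (4), below which $D$ is proportional to $\gamma$ and the ballistic regime no longer lengthens. The reversal requires neither a special defect shape nor an exactly separable substrate. These results are asymptotic in temperature. They do not determine $D$ below the exponentially small frictions stated, and they do not cover the Gaussian random potential of Ref. [2], whose wells need not contain separating tori.
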